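# The Direct Wave Does Not Settle at the Horizon Frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** The direct wave, the signal left when quasinormal modes are filtered out of a black hole merger waveform, has been proposed as a probe of the remnant horizon. Numerical relativity shows that its loud part follows neither the horizon frequency nor the surface gravity. However, it is still disputed whether it approaches them later, or for extreme mass ratios. We prove two-sided bounds on its frequency and damping rate that hold throughout the decay, for any number of filtered overtones, in a family of waveforms containing a successful model of comparable mass mergers. We then derive waveforms in this family for geodesic plunges into Kerr, at high multipole for every subextremal spin and in the $(2,2)$ mode near extremality. The damping rate rises monotonically to a value set by the size of the filter. In the high multipole plunges the frequency stays a finite fraction away from the horizon frequency. In the near-extremal plunges the late signal gives a false violation of Hawking's area law, even after calibration to three times the surface gravity.

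***Introduction.—*** The ringdown of a binary black hole merger is usually analyzed as a sum of quasinormal modes (QNMs) [1]. A rational filter removes these modes without fitting their amplitudes [2]. Oshita *et al.* [3] called the decaying cycles that survive the filter the direct wave, and related them to the horizon angular velocity $\Omega_H$ and surface gravity $\kappa$. This interpretation has been applied to GW250114 [4] and used to measure the area of its remnant [5].

Kankani and McWilliams [6,7] tested the interpretation on numerical relativity (NR) waveforms. They found that the frequency matches $2\Omega_H$ only near remnant spin $\chi\approx0.7$, that the damping rate changes quickly, and that the inferred area can be wrong. Related studies support these findings and tie the signal to the light ring [8–10]. The closest to our work is that of Dyer *et al.* [10]. They filtered a simplified Backwards One Body (BOB) waveform [11] in closed form and compared it with nearly 600 simulations near the peak.

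Two questions remain. First, Sun *et al.* [12] interpret the NR frequency evolution as an approach toward $m\Omega_H-3i\kappa$, which numerical noise prevents them from following to the end. Unfiltered plunge waveforms are known to contain no term at such frequencies [13–15], and a rational filter cannot create one. Those results, however, do not bound the evolving frequency at finite times. Second, Ref. [6] left open whether the horizon interpretation holds for extreme mass ratios.

In this work we bound the complex frequency throughout the decay and apply the bounds to solutions of the Teukolsky equation. We also give two results that do not rely on our waveform family. All results are analytic. We set $G=c=1$ and denote the remnant mass by $M$.

***Bounding the Filtered Signal.—*** With $\tilde h(\omega)=\int h\,e^{i\omega t}dt$, the direct wave $h_N$ and its instantaneous complex frequency are defined by

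$$
\tilde h_N=\tilde h\prod_{n=0}^{N-1}\frac{\omega-\omega_n}{\omega-\omega_n^*},\qquad \frac{i}{h_N}\frac{dh_N}{dt}=\omega_{\rm DW}-i\gamma . \tag{1}
$$

We omit the customary realignment of $h_N$ with $h$, which only shifts time and phase. We first take evenly spaced overtones,

$$
\omega_n=\omega_R-i\lambda\left(n+\tfrac12\right). \tag{2}
$$

This is the spectrum of BOB, and it is the Kerr spectrum in both limits considered below.

Let $\tau=\lambda(t-t_p)$ for a reference time $t_p$, and let $x=e^{-\tau}$. Write $h=e^{-i\omega_Rt}x^{1/2}\Phi(x)$ and $h_N=e^{-i\omega_Rt}f_N$. On $\Phi$ the filter acts as $\prod_n(D-n)/(D+n+1)$, with $D=x\partial_x$. The numerator equals $x^N\partial_x^N$. The denominator has its poles in the upper half of the $\omega$ plane, so it integrates over later times [2,9,16]. It multiplies $x^z$ by $\Gamma(z+1)/\Gamma(z+N+1)$, which is a beta integral. Therefore

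$$
f_N=\frac{x^{N+1/2}}{(N-1)!}\int_0^1\sigma^N(1-\sigma)^{N-1}\,\Phi^{(N)}(\sigma x)\,d\sigma . \tag{3}
$$

We study the family

$$
\Phi=(1+x)^{-p},\qquad p=1-b+i\nu,\qquad 0\le b\le\tfrac12,\quad \nu\in\mathbb R . \tag{4}
$$

Its unfiltered frequency is $\omega_R-\lambda\nu\beta$, where $\beta=x/(1+x)$ falls from 1 to 0. The case $b=0$ is the simplified BOB News of Ref. [10]. We show below that $b=\frac12$ describes geodesic plunges.

Equation (3) gives $f_N\propto x^{N+1/2}\,{}_2F_1(p+N,N+1;2N+1;-x)$. Define $Z$ by $f_N=x^{1/2}(1+x)^{-(p+1)/2}Z$. With dots denoting $d/d\tau$, the hypergeometric equation becomes

$$
\ddot Z=WZ,\qquad W=N^2(1-\beta)+\tfrac14(p-1)^2\beta^2-\tfrac12(p-1)\beta(1-\beta). \tag{5}
$$

This can be checked from the exponents of $Z$, which fix the equation. They are $\pm N$ at $x=0$, $(1\pm p)/2$ at $x=-1$, and $\pm(p-1)/2$ at infinity.

The real part $U=\mathrm{Re}\,W$ increases with time from at most $1/16$ to $N^2$. Let $t_0$ be the time at which $U=1/4$.

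**Result 1.** *For every $N\ge1$, every waveform in Eq. (4), and all $t\ge t_0$, the direct wave is nonzero and*

$$
\omega_{\rm DW}=\omega_R-\alpha\lambda\nu\beta,\qquad \frac12\le\alpha\le\frac12+\frac1{4\sqrt U}, \tag{6}
$$

$$
\sqrt U-\frac12\le\frac\gamma\lambda\le N\sqrt{1-\beta}+1 . \tag{7}
$$

*The damping rate $\gamma$ is strictly increasing, and $\omega_{\rm DW}-i\gamma\to\omega_R-i\lambda(N+\frac12)$.*

The proof is in the Supplemental Material. For $b=0$, the hypergeometric solution and the large-$N$ approximation $\alpha\approx\frac12$ were found in Ref. [10]. Result 1 supplies inequalities at every $N$, proves monotonicity, and extends to $b>0$.

The frequency therefore always lies between the unfiltered frequency and the QNM frequency. The damping rate starts below $\lambda(1+\frac12\sqrt{1+\nu^2})$, whatever the filter, and ends at a value chosen by the analyst through $N$. It crosses each of $\kappa$, $2\kappa$ and $3\kappa$ at most once, and Eq. (7) forces it past all three when $N$ is large enough.

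***Plunging into Kerr.—*** Consider a test particle that leaves a prograde unstable circular orbit and plunges along a geodesic. We follow one spheroidal harmonic. In two limits, a symmetry maps the circular orbit onto the plunge and so determines the waveform.

**Result 2.** *At leading order in either limit below, the gravitational waveform is Eq. (4) with $b=\frac12$, and the QNMs are given by Eq. (2).*

*(i) Fix $0\le\chi<1$ and let $\ell=m\to\infty$. Let the initial orbital frequency $\Omega_c$ approach the light ring frequency $\Omega_{LR}$ with $m(\Omega_{LR}-\Omega_c)$ fixed. Then $\lambda$ is the Lyapunov exponent of the ring, and*

$$
\omega_R=m\Omega_{LR}+\lambda/2,\qquad \nu=(\omega_R-m\Omega_c)/\lambda .
$$

*(ii) Fix $\ell=m=2$ and let $\epsilon=\sqrt{1-\chi^2}\to0$, with initial radius $M(1+\epsilon R_0)$. Then*

$$
\lambda=\kappa,\qquad \omega_R=2\Omega_H-(\delta-2)\kappa,\qquad \nu=\tfrac32R_0-\delta,
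$$

*where $\delta\approx2.051$. Here we drop a factor in the spectrum that differs from unity by less than $10^{-5}$ at all real frequencies.*

Both derivations are in the Supplemental Material. Case (i) is the regime of geodesic synchrotron radiation [17], which we treat in the Penrose limit [18]. Case (ii) uses the conformal method developed for near-extremal plunges in Refs. [19,20]. In both cases the signal occupies a band of width $O(\lambda)\ll\omega_R$. Strain, News and $\Psi_4$ then differ by constant factors, and filtering retrograde modes adds only a constant phase.

In case (i), Eq. (6) confines $\omega_{\rm DW}$ to the interval $[m\Omega_c,\omega_R]$. Hence, for $\chi>0$,

$$
\frac{\omega_{\rm DW}}{m\Omega_H}\longrightarrow\frac{\Omega_{LR}}{\Omega_H}>1\qquad\text{for all }t\ge t_0\text{ and all }N. \tag{8}
$$

At $\chi=0.7$ this ratio is 1.38. The particle does cross the horizon, and its angular velocity does tend to $\Omega_H$, but the direct wave does not follow it. The derivation uses only the geometry at the ring and the absence of reflection from inside it.

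Case (ii) is the most favorable to the horizon interpretation, since the whole orbit lies in the near-horizon throat. Result 1 nevertheless gives

$$
\omega_{\rm DW}-i\gamma\longrightarrow 2\Omega_H-0.051\kappa-i\left(N+\tfrac12\right)\kappa . \tag{9}
$$

With the three prograde overtones filtered in Ref. [12], the limit is the $n=3$ overtone, with damping rate $3.5\kappa$. It is easily mistaken for $2\Omega_H-3i\kappa$, because $\delta$ happens to be close to 2. With the seven used in Ref. [6], the same plunge reaches $7.5\kappa$.

Our bounds are uniform in $\nu$, so they survive the limit $R_0\to\infty$ at fixed $\nu x$. This limit is the plunge from the innermost stable circular orbit [19], with $\Phi=e^{-i\nu x}$ and $U=N^2-(\nu x)^2/4$. At $t_0$, Eq. (6) places its frequency more than $\kappa\sqrt{N^2-1/4}$ below $2\Omega_H$. The frequency offset therefore also grows with the size of the filter.

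***Relaxing the Assumptions.—*** We first drop Eq. (4) and ask whether a limiting damping rate appears once all overtones are removed. The filter advances the signal by about $(2/\lambda)\ln N$, which we undo by using $y=N^2/x\propto e^{\lambda t}$.

**Result 3.** *Let $\Phi$ be smooth on $[0,\infty)$, with $\Phi^{(j)}=O(x^{-a-j})$ at large $x$ for some $a>\frac12$ and all $j\ge0$. As $N\to\infty$, $(-1)^Nf_N$ converges in $L^2(dy/y)$ to*

$$
g(y)=\sqrt y\int_0^\infty\Phi(x)\,J_0(2\sqrt{xy})\,dx, \tag{10}
$$

*understood as an $L^2$ Hankel transform. This signal decays faster than every exponential in $t$.*

Smoothness at $x=0$ says that the ringdown is an asymptotic series in the modes of Eq. (2). The decay condition holds for any signal smoothly tapered at early times. Whatever the shape of the merger, the fully filtered wave then has no finite asymptotic damping rate.

We next drop Eq. (2) and allow the exact Kerr frequencies, including retrograde and mixing modes.

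**Result 4.** *Take any $N\ge2$ distinct QNM frequencies and any real $\omega_p$. There is a waveform $h$ that is exactly a sum of these QNMs for $t>0$, with $he^{i\omega_pt}$ even and $2N-2$ times continuously differentiable, whose direct wave has $\omega_{\rm DW}\equiv\omega_p$. Its damping rate takes every value in $[0,\infty)$.*

To see this, put $w=\omega-\omega_p$ and $w_n=\omega_n-\omega_p=d_n-i\gamma_n$, and choose $\tilde h=\prod_n(w^2-w_n^2)^{-1}$. This spectrum is even in $w$, decays as $w^{-2N}$, and has only the QNM poles in the lower half plane. These facts give the stated properties of $h$. The filter turns each factor into $[(w-i\gamma_n)^2-d_n^2]^{-1}$, so

$$
h_N=(-1)^Ne^{-i\omega_pt}\,(k_0*\cdots*k_{N-1}),\qquad k_n=\Theta(-t)\,e^{\gamma_nt}\,\frac{\sin d_n|t|}{d_n}. \tag{11}
$$

The convolution is real, so the frequency equals $\omega_p$ wherever $h_N\ne0$. It vanishes as $|t|^{2N-1}$ when $t\to0^-$. Thus $\gamma$ runs continuously from 0, at the last amplitude maximum, to infinity.

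We do not claim that each of these waveforms solves Einstein's equations. They show that the remnant spectrum alone does not constrain the direct wave frequency, even with the filter used on data. They also realize exactly the empirical finding of Ref. [7] that the direct wave keeps the frequency of the signal at its peak, here its center of symmetry.

***Inferring the Horizon Area.—*** The test of Ref. [5] uses

$$
\mathcal A=\frac{2\pi}{\varpi(\varpi+\kappa)},\qquad \varpi=\sqrt{\Omega_H^2+\kappa^2}. \tag{12}
$$

Define $\mathcal A_{\rm DW}$ by substituting $\Omega_H\to\omega_{\rm DW}/m$ and $\kappa\to\gamma/j$. The original test has $j=1$, while $j=2,3$ allow for the faster decay discussed in Ref. [12].

Since $\varpi\ge\kappa$, we have $\mathcal A_{\rm DW}\le\pi j^2/\gamma^2$. Result 1 then gives

$$
\lim_{t\to\infty}\mathcal A_{\rm DW}\le\frac{\pi j^2}{\lambda^2(N+\frac12)^2}. \tag{13}
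$$

For any fixed calibration $j$, a large enough filter therefore produces an apparent violation at every spin. This includes $\chi\approx0.7$, where Ref. [6] found agreement in a short window. There $\lambda\approx0.16/M$ and $\mathcal A\approx43M^2$, and equal mass nonspinning progenitors have a total area of about $28M^2$. For $N=7$, the bound in Eq. (13) is about $2M^2$ with $j=1$ and below $20M^2$ with $j=3$.

The near-extremal plunge gives a false violation without any merger model. Expanding Eq. (12) with Eq. (9), $\Omega_H\simeq(1-\epsilon)/2M$ and $\kappa\simeq\epsilon/2M$, we find at late times

$$
\frac{\mathcal A_{\rm DW}}{\mathcal A}-1\simeq\epsilon\left[\delta-1-\frac{N+\frac12}{j}\right]. \tag{14}
$$

The bracket is negative for $j=1,2,3$ and every $N\ge j$. It equals $-6.4$ for $N=7$, $j=1$, and $-0.12$ for $N=j=3$. The true change in area vanishes with the mass ratio, while Eq. (14) does not. The test thus reports that a black hole has shrunk by absorbing a particle.

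***Discussion.—*** We have extended the conclusion of Ref. [6] beyond the loud part of the signal and into the extreme mass ratio limit. For the plunges solved here, the direct wave is fixed by the initial orbit, the QNM spectrum and the size of the filter. Its limiting complex frequency is that of the first overtone left unfiltered. An apparent approach to $3\kappa$ can be tested on existing NR data by changing $N$, since Result 1 predicts that the limit moves by $\lambda$ for each added overtone.

Our results have limits. Result 2 is a leading-order asymptotic derivation, and it does not cover the $(2,2)$ mode at moderate spin. Late times are taken after each limit, so power-law tails are absent. For comparable masses, Result 1 is a theorem about the model tested in Ref. [10], not about the nonlinear Einstein equations. Finally, we treat rational filters only. Dividing out the full black hole response, as in Ref. [21], defines a different signal.

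## Supplemental Material

***Proof of Result 1.—*** Complex conjugation lets us take $\nu\ge0$. Put $P=N^2(1-\beta)$ and $B=\beta(1-\beta/2)$. Since $\dot\beta=-\beta(1-\beta)$, $B$ decreases with time and $\dot P=\beta P$. From Eq. (5),

$$
U=P+\tfrac14(b^2-\nu^2)\beta^2+\tfrac12b\beta(1-\beta),\qquad \mathrm{Im}\,W=-\tfrac12\nu\beta\,[1-(1-b)\beta].
$$

For $0\le b\le\frac12$ and $N\ge1$, these imply

$$
\dot U\ge\tfrac34\beta P+\tfrac12\nu^2\beta^2(1-\beta), \tag{S1}
$$

$$
P-\tfrac14\nu^2\beta^2\le U\le P-\tfrac14\nu^2\beta^2+\tfrac1{12}, \tag{S2}
$$

$$
0\le-\mathrm{Im}\,W\le\tfrac12\nu B . \tag{S3}
$$

From now on $t\ge t_0$, so $U\ge\frac14$. At late times $Z\propto x^N[1+O(x)]$, which removes all boundary terms at infinity below.

The second derivative of $|Z|^2$ is $2|\dot Z|^2+2U|Z|^2>0$, and $|Z|\to0$. Hence $|Z|$ is positive and decreasing. Write $Z=\rho e^{i\vartheta}$ and $S=-\dot\rho/\rho>0$. Then

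$$
\ddot\rho=Q\rho,\qquad Q=U+\dot\vartheta^2,\qquad \frac{d}{d\tau}(\rho^2\dot\vartheta)=\rho^2\,\mathrm{Im}\,W,
$$

and the definition of $Z$ gives

$$
\omega_{\rm DW}=\omega_R-\lambda\left(\tfrac12\nu\beta+\dot\vartheta\right),\qquad \gamma/\lambda=S+\tfrac12-\tfrac12(2-b)\beta . \tag{S4}
$$

*Lower bound on the damping rate.* Because $U$ increases,

$$
\dot\rho^2=\int_\tau^\infty Q\,(-2\rho\dot\rho)\,d\tau'\ge U\rho^2 .
$$

Thus $S\ge\sqrt U$, which gives the lower bound in Eq. (7).

*Frequency.* The last inequality implies $\int_\tau^\infty\rho^2d\tau'\le\rho^2/(2\sqrt U)$. Integrating the equation for $\vartheta$ and using (S3),

$$
0\le\dot\vartheta\le\frac{\nu B}{4\sqrt U}\le\frac{\nu B}2 . \tag{S5}
$$

Together with (S4) and $B\le\beta$, this proves Eq. (6).

*Monotonicity.* We have $\ddot\vartheta=\mathrm{Im}\,W+2S\dot\vartheta\ge-\nu B/2$. Therefore

$$
2\dot\vartheta\ddot\vartheta\ge-\tfrac12\nu^2B^2=-\tfrac12\nu^2\beta^2(1-\beta)-\tfrac18\nu^2\beta^4 .
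$$

By (S2), $\nu^2\beta^2/4\le P$, so the last term is at least $-\beta P/2$. Adding (S1) gives $\dot Q\ge\beta P/4>0$.

The Riccati equation $\dot S=S^2-Q$ implies $d(\rho^2\dot S)/d\tau=-\rho^2\dot Q$, and so

$$
\rho^2\dot S=\int_\tau^\infty\rho^2\dot Q\,d\tau'>0 .
$$

Since $\beta$ decreases, (S4) shows that $\gamma$ strictly increases. The stated limit follows from $S\to N$, $\dot\vartheta\to0$ and $\beta\to0$.

*Upper bound on the damping rate.* Equations (S2) and (S5) give $Q\le P+\frac1{12}$. The function $\bar S=\sqrt P+\frac12$ satisfies $\bar S^2-\dot{\bar S}\ge P+\frac14>Q$. Hence

$$
\frac{d}{d\tau}(S-\bar S)\ge(S+\bar S)(S-\bar S).
$$

If $S-\bar S$ were ever positive it would remain so, but its limit is $-\frac12$. Thus $S\le\bar S$, which completes Eq. (7). ∎

***Derivation of Result 2(i).—*** Waves with $\ell=m\gg1$ near the ring frequency are governed by the Penrose limit of the equatorial light ring [18],

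$$
ds^2=-2\,dt\,dv+\lambda^2(X^2-Y^2)\,dt^2+dX^2+dY^2 .
$$

Here $X$ is radial, $Y$ is polar, and $t$ is Boyer–Lindquist time along the ring. The radiation is carried by the perturbed Weyl scalar $\Psi$ built from the parallel bivector $dt\wedge(dX+i\,dY)$. Away from the source it obeys $\Box\Psi=0$ (see Ref. [22] for gravitational perturbations of this background).

Set $\Psi=e^{-ikv}\psi$, where $k\propto m$ and the prefactor carries the frequency $m\Omega_{LR}$. Then

$$
i\partial_t\psi=-\frac{1}{2k}(\partial_X^2+\partial_Y^2)\psi-\frac{k\lambda^2}2(X^2-Y^2)\psi .
$$

The harmonic $\ell=m$ is the ground state in $Y$, with energy $\lambda/2$. The inverted oscillator in $X$ has resonances $-i\lambda(n+\frac12)$. This gives Eq. (2) and the stated $\omega_R$.

The circular orbit lies $O(M/m)$ from the ring, well within the oscillator length $O(M/\sqrt m)$, so it sits at $X=Y=0$. It radiates at frequency $m\Omega_c$, which corresponds to radial energy $-\lambda\nu$. For $X\gg(k\lambda)^{-1/2}$, its outgoing field is therefore

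$$
\Psi\propto e^{-ikv}\,e^{-im(\Omega_c-\Omega_{LR})t}\,X^{-1/2-i\nu}\,e^{ik\lambda X^2/2}, \tag{S6}
$$

times the ground state in $Y$. The structure of the source affects only the constant.

For $\xi=\xi_0e^{\lambda t}$ with $\xi_0>0$, direct substitution shows that

$$
X'=X+\xi,\qquad v'=v+\lambda\xi X+\tfrac12\lambda\xi^2
$$

is an isometry. It preserves the bivector and the retarded boundary condition. The circular orbit $X'=0$ is the plunging geodesic $X=-\xi_0e^{\lambda t}$, so the plunge field is (S6) in primed coordinates.

The phase $-kv+k\lambda X^2/2$ is invariant under this map. At fixed large $X$ the signal is therefore

$$
e^{-im\Omega_ct}\left(X+\xi_0e^{\lambda t}\right)^{-1/2-i\nu}\propto e^{-i\omega_Rt}\,x^{1/2}(1+x)^{-1/2-i\nu},\qquad x=X/\xi .
$$

Propagation from there to infinity is by geometric optics. At leading order it adds only a common delay and a constant factor.

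For the inequality in Eq. (8), let $z\in(1,3]$ be the ring radius in units of $M$. Then $\chi=\sqrt z(3-z)/2$ and $1/(M\Omega_{LR})=\sqrt z(3+z)/2$. The function $4M\Omega/(1+4M^2\Omega^2)$ increases on $0\le M\Omega\le\frac12$ and equals $\chi$ at $\Omega_H$. Hence $\Omega_{LR}>\Omega_H$ is equivalent to $(3-z)(3+z)^2<32$, which holds for $z>1$.

***Derivation of Result 2(ii).—*** Use the throat coordinates $\tau=\kappa(t-t_p)$, $R=(r-M)/(\epsilon M)$ and $\hat\phi=\phi-t/2M$, and let $\hat\omega=(\omega-m/2M)/\kappa$. Circular orbits have $R_0>2/\sqrt3$, and Kepler's law gives their wave frequency as $\hat\omega_c=-3mR_0/4$.

The $(\tau,R)$ part of the throat is AdS$_2$, with Poincaré coordinates

$$
\zeta=\frac{e^{-\tau}}{\sqrt{R^2-1}},\qquad T=-R\zeta .
$$

The translation $T'=T-1$ extends to an isometry of the throat, with a shift of $\hat\phi$ that vanishes at large $R$ [19,20]. The circular orbit $T'=-R_0\zeta$ becomes $R=R_0-1/\zeta$. This geodesic leaves $R_0$ in the infinite past and crosses the horizon.

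At large $R$, Teukolsky solutions of spin $s=-2$ behave as $R^{\Delta-1-s}$ and $R^{-\Delta-s}$. Here $\Delta=\frac12-i\delta$, with $\delta^2\approx4.206$ for $\ell=m=2$ [23]. First take the retarded solution with only the second behavior, and call its coefficient $\mathcal O(\tau)$. This boundary condition is invariant under the isometry.

At large $R$ the isometry acts as

$$
e^{-\tau'}=1+x,\qquad R'=R/\beta,\qquad \beta=d\tau'/d\tau .
$$

The accompanying boost of the Kinnersley tetrad cancels the factor from $R^{-s}$, so $\mathcal O(\tau)=\beta^\Delta\mathcal O'(\tau')$. The circular orbit has $\mathcal O'\propto e^{-i\hat\omega_c\tau'}$, and hence

$$
\mathcal O\propto x^\Delta(1+x)^{-\Delta+i\hat\omega_c}.
$$

Since $2\Omega_H\simeq1/M-2\kappa$, this is Eq. (4) with the stated parameters.

To make the wave outgoing at infinity, we add a multiple of the horizon-ingoing solution and match to the far zone. This multiplies the spectrum by a constant and by $(1-\eta)^{-1}$. Here $\eta$ is the ratio of the two large-$R$ coefficients of the ingoing solution, divided by the same ratio for the outgoing solution. The standard hypergeometric solutions [23] give

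$$
\eta=(-2im\epsilon)^{2\Delta-1}\,\frac{\Gamma(1-2\Delta)^2}{\Gamma(2\Delta-1)^2}\,\frac{\Gamma(\Delta-i\hat\omega)}{\Gamma(1-\Delta-i\hat\omega)}\prod_\pm\frac{\Gamma(\Delta-im\pm s)}{\Gamma(1-\Delta-im\pm s)} .
$$

For real $\hat\omega$, the first two factors have moduli $e^{-\pi\delta}$ and 1. The third has modulus $[\cosh\pi(\hat\omega-\delta)/\cosh\pi(\hat\omega+\delta)]^{1/2}\le e^{\pi\delta}$. The reflection formula evaluates the modulus of the product, giving

$$
|\eta|\le\frac{\cosh\pi(m-\delta)}{\cosh\pi(m+\delta)}\approx6\times10^{-6}.
$$

The filter has unit modulus on the real axis, so it does not amplify this spectral correction for any $N$.

***Proof of Result 3.—*** Let $q=(\omega-\omega_R)/\lambda$. The map from $f=x^{1/2}\Phi$ to $(-1)^Nf_N$, expressed in the variable $y$, has Fourier multiplier

$$
N^{2iq}\,\frac{\Gamma(N+\frac12-iq)}{\Gamma(N+\frac12+iq)}\,\frac{\Gamma(\frac12+iq)}{\Gamma(\frac12-iq)}\ \longrightarrow\ \frac{\Gamma(\frac12+iq)}{\Gamma(\frac12-iq)} .
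$$

All these multipliers have unit modulus, so dominated convergence gives convergence in $L^2$.

The limiting operator sends $x^{1/2}e^{-cx}$ to $c^{-1}y^{1/2}e^{-y/c}$ for each $c>0$, as does Eq. (10). Both operators are unitary and these functions span a dense subspace, so the operators coincide.

Finally, $g/\sqrt y$ is proportional to the two-dimensional Fourier transform of $\Phi(|\mathbf X|^2)$ at wave number $2\sqrt y$. That function is smooth and square integrable. Its $j$th iterated Laplacian is $O(|\mathbf X|^{-2a-2j})$, which is integrable for $j\ge1$. Thus $y^{j-1/2}g$ is bounded for every $j\ge1$. Since $y\propto e^{\lambda t}$, the signal decays faster than every exponential. ∎
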